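\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}

\title[The Balagovi\'c--Chen character formulas]{A short proof of the Balagovi\'c--Chen character formulas for the rational Cherednik algebra of $GL_2(\F_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balagovi\'c and Chen computed the characters of the simple modules in category $\mathcal O$ for the rational Cherednik algebra of $GL_2(\F_p)$ in characteristic $p$, at generic parameters. We give a short proof that treats $t=0$ and $t\neq0$ together and makes the genericity condition explicit. A simple module with non-Steinberg lowest weight is, up to a twist, a subquotient of the polynomial representation given by monomial ideals. A simple module with Steinberg lowest weight is the quotient of its Verma module by two explicit endomorphisms.
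\end{abstract}

\maketitle

\section{The theorem}

Let $k$ be an algebraically closed field of odd characteristic $p$. Let $G=GL_2(\F_p)$ act on $\h=k^2$, with standard basis $y_1,y_2$ and dual basis $x_1,x_2$. Put $S=k[x_1,x_2]=\bigoplus_n S_n$. A reflection is an element $s\in G$ with $\operatorname{rank}(1-s)=1$. Two reflections are conjugate exactly when they have the same determinant, so a class function on reflections is a tuple $c=(c_\mu)_{\mu\in\F_p^\times}$ of elements of $k$. For $t\in k$, the rational Cherednik algebra $H=H_{t,c}$ is the quotient of $kG\ltimes T(\h\oplus\h^*)$ by
\[
[x,x']=[y,y']=0,\qquad [y,x]=t(y,x)-\sum_{s}c_{\det s}\,(y,x-sx)\,s ,
\]
where $x,x'\in\h^*$, $y,y'\in\h$, and $s$ runs over the reflections. It is graded by $\deg\h^*=1$, $\deg\h=-1$, $\deg G=0$. Category $\mathcal O$ consists of the finite-dimensional graded $H$-modules. The character of a graded $G$-module $N$ is $\chi_N(z)=\sum_n[N_n]z^n$, with coefficients in the Grothendieck ring $K_0(G)$. Taking dimensions gives its Hilbert series.

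The simple $kG$-modules are \cite{BN,Gl}
\[
V_{i,j}=S^i\h\otimes{\det}^j,\qquad 0\le i\le p-1,\quad j\in\Z/(p-1).
\]
Those with $i=p-1$ are the Steinberg modules. Since $\h^*\cong\h\otimes\det^{-1}$, we have $S_i\cong V_{i,-i}$ for $i<p$. Let $L(\tau)=L_{t,c}(\tau)$ be the simple graded $H$-module whose lowest piece is the simple $G$-module $\tau$, in degree $0$. Put
\[
e=\begin{cases}1&\text{if }t=0,\\ p&\text{if }t\ne0,\end{cases}
\qquad I=(x_1^e,x_2^e)\subset S,\qquad
\kappa_j=\sum_{\mu\in\F_p^\times}c_\mu\mu^j .
\]
Throughout, we assume that
\begin{equation}\tag{$*$}\label{gen}
0,\kappa_0,\kappa_1,\dots,\kappa_{p-2}\ \text{ are pairwise distinct modulo }t\F_p .
\end{equation}
The $\kappa_j$ are linearly independent linear forms in $c$, so \eqref{gen} excludes only finitely many affine hyperplanes.

\begin{theorem}
The simple objects of $\mathcal O$ are the grading shifts of the modules $L(V_{i,j})$, and
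\[
\chi_{L(V_{i,j})}(z)=\chi_{S/I}(z)\,P_{i,j}(z^e),\qquad
\operatorname{Hilb}_{L(V_{i,j})}(z)=\Bigl(\frac{1-z^e}{1-z}\Bigr)^2h_i(z^e),
\]
where
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
 & P_{i,j}(z) & h_i(z)\\ \hline
i\le p-3 & [V_{i,j}] & i+1\\
i=p-2 & [V_{p-2,j}]+[V_{p-1,j-1}]z+[V_{p-2,j-1}]z^2 & (p-1)+pz+(p-1)z^2\\
i=p-1 & [V_{p-1,j}]\,\chi_S(z)(1-z^{p-1})(1-z^{p^2-1}) &
p\,\dfrac{(1-z^{p-1})(1-z^{p^2-1})}{(1-z)^2}
\end{array}
\]
\end{theorem}

For $t=0$ we have $S/I=k$, so $P_{i,j}$ is the character of $L_{0,c}(V_{i,j})$. For $t=1$ the theorem says that the same $P_{i,j}$ is the \emph{reduced character} of $L_{1,c}(V_{i,j})$ in the sense of \cite{BC1,BC2}.

\subsection*{Previous work}
For generic $c$ this is the main theorem of Balagovi\'c and Chen \cite[Theorem 4.1]{BC2}, with one printed factor corrected (see Section~\ref{rem}). They treated the trivial lowest weight earlier in \cite{BC1}. I know of no other proof; later work such as \cite{DS,BB} concerns other groups.

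The proof in \cite[\S\S5--7]{BC2} treats six cases, three for each of $t=0$ and $t=1$. It verifies singular vectors by expanding multiple sums of binomial coefficients. It also uses Glover's results on tensor products and socles of symmetric powers, Dickson's theorem on invariants, a $p\times p$ determinant, and a degeneration $c\to0$ from \cite{BC1}.

\subsection*{What is new}
The proof below needs none of these tools, and the only finite-field sums in it are $\sum_{a\in\F_p}a^r$ for $r\le p-1$. It treats all $t$ at once, under the explicit hypothesis \eqref{gen}. Grouping the reflections by their fixed lines leads to two constructions.
\begin{itemize}
\item For $i\le p-2$, the simple modules are, up to twist and shift, the successive quotients of one chain of monomial ideals in $S$ (Section~\ref{small}).
\item For $i=p-1$, the simple module is the quotient of the Verma module by two endomorphisms. The key one comes from the operator $x_1^py_1+x_2^py_2$ (Section~\ref{st}). This also repairs a step of the original proof at $t=1$ (Section~\ref{rem}).
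\end{itemize}

We quote only three standard facts: the PBW theorem with the Dunkl operator formula, the list of simple $kG$-modules above, and the fact that Brauer characters are additive and multiplicative.

Three ideas are kept from \cite{BC2} and proved again here: twisting by $\det$, separating blocks with the Euler element, and comparing zeros and poles of characters in the Steinberg case. Dividing characters in a block with one simple module goes back to Gordon \cite{Go}. The endomorphism in Section~\ref{st} is suggested by the $p$-curvature \cite{Ka} of the Knizhnik--Zamolodchikov connection \cite{GGOR}; see \cite{EV} for the $p$-curvature of such connections. Presentations by regular sequences of matrices appear, for other groups, in \cite{DS}.

\section{Dunkl operators}

\subsection*{Standard facts}
By the PBW theorem $H\cong S\otimes kG\otimes S\h$ \cite[Theorem 2.1]{Gr}, the Verma module induced from a simple $G$-module $\tau$ killed by $\h$ is $M(\tau)=S\otimes\tau$. Here $S$ acts by multiplication, $G$ acts diagonally, and $y\in\h$ acts by
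\[
D_y=t\,\partial_y\otimes1-\sum_s c_{\det s}\frac{(y,\alpha_s)}{\alpha_s}(1-s)\otimes s,
\]
where $\alpha_s$ spans $(1-s)\h^*$; see \cite[\S2]{BC1}. Write $D_i=D_{y_i}$. Proper graded submodules of $M(\tau)$ vanish in degree $0$, and $L(\tau)$ is the quotient by their sum. So every nonzero graded quotient of $M(\tau)$ maps onto $L(\tau)$.

Call a $G$-submodule $W$ of a graded $H$-module $N$ \emph{singular} if $\h W=0$. Then $SW$ is an $H$-submodule. If $\sigma\subset N_n$ is simple and singular, then $S\sigma$ is a nonzero quotient of $M(\sigma)$, shifted by $n$. Hence
\begin{equation}\label{reach}
L(\sigma)_d\ne0\quad\Longrightarrow\quad N_{n+d}\ne0 .
\end{equation}
The lowest piece of a graded module is singular, so every simple object of $\mathcal O$ is a shift of some $L(\sigma)$. Conversely, the character formulas will show that each $L(\sigma)$ lies in $\mathcal O$.

Let $N$ be a nonzero graded quotient of $M(\tau)$. An \emph{obstruction of degree $n$} in $N$ is a simple singular $G$-submodule of $N_n$ with $n>0$. If the kernel of $N\to L(\tau)$ is nonzero, its lowest piece contains an obstruction. So if $N$ has no obstruction of degree at most $d$, then $N_d=L(\tau)_d$.

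Finally, in the formula for $D_y$, replacing $\tau$ by $\tau\otimes\det^j$ has the same effect as replacing $c_\mu$ by $c'_\mu=c_\mu\mu^j$. Thus $L_{t,c}(\tau\otimes\det^j)\cong L_{t,c'}(\tau)\otimes\det^j$ as graded $G$-modules. This \emph{twist} permutes the numbers $\kappa_l$, so it preserves \eqref{gen}. It therefore suffices to prove the character formula for one value of $j$ for each $i$.

\subsection*{Grouping the reflections}
Let $\mathcal A=\{x_2\}\cup\{x_1+bx_2:b\in\F_p\}$. Given $\alpha\in\mathcal A$, choose another element $\beta\in\mathcal A$. The pointwise stabilizer $G_\alpha$ of the line $\alpha=0$ consists of the maps
\[
\beta\mapsto\beta+a\alpha,\qquad\alpha\mapsto\mu^{-1}\alpha\qquad(a\in\F_p,\ \mu\in\F_p^\times),
\]
where $\mu$ is the determinant on $\h$. The sets $G_\alpha\smallsetminus\{1\}$ partition the reflections. Define elements of $kG$ by
\[
\omega_\alpha=\sum_{g\in G_\alpha}c_{\det g}\,g,\qquad \Omega=\sum_{\alpha\in\mathcal A}\omega_\alpha .
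\]
The group $G$ permutes the pairs $(\alpha^{p-1},\omega_\alpha)$, acting on the second entry by conjugation. In particular $\Omega$ is central in $kG$, and acts on each simple module $\tau$ by a scalar $\Omega_\tau$.

Since $(1-g)\otimes g=1\otimes g-g\otimes g$, and this vanishes for $g=1$, we have
\begin{equation}\label{dunkl}
D_y=t\,\partial_y\otimes 1+\sum_{\alpha\in\mathcal A}\frac{(y,\alpha)}{\alpha}\,(\omega_\alpha-1\otimes\omega_\alpha).
\end{equation}
Here $\omega_\alpha$ acts through the diagonal action of $G$ on $S\otimes\tau$, while $1\otimes\omega_\alpha$ acts on $\tau$ only.

Recall that $\sum_{a\in\F_p}a^r$ is $0$ for $0\le r<p-1$ and is $-1$ for $r=p-1$.

\begin{lemma}\label{omega}
\textup{(a)} We have $\omega_\alpha^2=0$, and $\omega_\alpha$ kills every $G$-module of dimension less than $p$.

\textup{(b)} The element $\Omega$ acts on $V_{i,j}$ by $0$ if $i<p-1$, and by $\kappa_j$ if $i=p-1$.
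\end{lemma}

\begin{proof}
(a) The elements of determinant $1$ form a normal subgroup $\langle u\rangle$ of $G_\alpha$ of order $p$. Their sum
\[
\nu_\alpha=1+u+\dots+u^{p-1}=(u-1)^{p-1}
\]
is central in $kG_\alpha$, and $\omega_\alpha\in\nu_\alpha\,kG_\alpha$. As $(u-1)^p=0$, the element $\nu_\alpha$ has square zero and kills every module of dimension less than $p$.

(b) By (a) and twisting, it suffices to consider $V_{p-1,0}\cong S_{p-1}$. For distinct $\alpha,\beta\in\mathcal A$,
\begin{equation}\label{omst}
\omega_\alpha\beta^{p-1}=\kappa_0\sum_{a\in\F_p}(\beta+a\alpha)^{p-1}=-\kappa_0\alpha^{p-1},
\qquad \omega_\alpha\alpha^{p-1}=p\kappa_0\alpha^{p-1}=0 .
\end{equation}
Hence $\Omega x_2^{p-1}=-\kappa_0\sum_b(x_1+bx_2)^{p-1}=\kappa_0x_2^{p-1}$.
\end{proof}

Since $\sum_ix_i(y_i,\alpha)=\alpha$, formula \eqref{dunkl} gives the Euler identity
\begin{equation}\label{euler}
x_1D_1+x_2D_2=tn+\Omega-\Omega_\tau\qquad\text{on }M(\tau)_n .
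\end{equation}

\begin{lemma}\label{link}
Let $\sigma$ be a simple singular $G$-submodule in degree $n$ of a graded subquotient of $M(\tau)$. Then $e$ divides $n$. If $\dim\tau<p$ then $\dim\sigma<p$, and if $\dim\tau=p$ then $\sigma\cong\tau$.
\end{lemma}

\begin{proof}
By \eqref{euler}, $\Omega_\tau-\Omega_\sigma=tn$. By Lemma~\ref{omega}(b) and \eqref{gen}, this forces $\Omega_\sigma=\Omega_\tau$ and $tn=0$, which give the claims.
\end{proof}

In particular, no Verma module has an obstruction of degree less than $e$. So $L(\sigma)_{e-1}\ne0$ for every $\sigma$. With \eqref{reach}, this gives:
\begin{equation}\label{room}
\text{if $N$ has an obstruction of degree $n$, then $e\mid n$ and $N_{n+e-1}\ne0$.}
\end{equation}

\section{The lowest weights of dimension less than $p$}\label{small}

We work inside the polynomial representation $S=M(k)$. Put $X_i=x_i^e$ and $R=k[X_1,X_2]$, so that $R$ is the common kernel of the operators $t\partial_y$. Let $R_n\subset S_{en}$ be the space of forms of degree $n$ in $X_1,X_2$. Since $G$ has entries in $\F_p$, the substitution $x_i\mapsto X_i$ gives $G$-isomorphisms $S_n\cong R_n$.

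The ring $S$ is free over $R$ on the monomials $x_1^ax_2^b$ with $0\le a,b<e$. Therefore $S/I$ has top degree $2e-2$, and multiplication gives $G$-isomorphisms
\begin{equation}\label{layers}
(S/I)\otimes R_n\cong I^n/I^{n+1}.
\end{equation}

\begin{lemma}\label{sing}
A $G$-submodule $W\subset S$ of dimension less than $p$ is singular if and only if $W\subset R$.
\end{lemma}

\begin{proof}
Each $\omega_\alpha$ kills both $W$ and the trivial module. So $D_y=t\partial_y$ on $W$, by \eqref{dunkl}.
\end{proof}

Thus $R_i$ is singular for $i\le p-2$. The ideal $I^i=SR_i$ is then an $H$-submodule of $S$. Regraded so that $R_i$ has degree $0$, it is a quotient of $M(V_{i,-i})$.

\begin{prop}\label{p1}
For $i\le p-3$ we have $L(V_{i,-i})\cong I^i/I^{i+1}$, with character $\chi_{S/I}(z)[V_{i,-i}]$.
\end{prop}

\begin{proof}
By \eqref{layers}, the regraded module $I^i/I^{i+1}$ has this character, so it vanishes in degrees at least $2e-1$. By \eqref{room} it has no obstruction.
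\end{proof}

For $i=p-2$, put $F=kX_1^p+kX_2^p\subset R_p$ and $J=SF+I^{p+1}$.

\begin{lemma}\label{J}
The ideal $J$ is an $H$-submodule of $S$, and $R_p/F\cong V_{p-2,0}$.
\end{lemma}

\begin{proof}
The space $F$ is a $G$-submodule of $R$ of dimension $2<p$. So $SF$ is an $H$-submodule by Lemma~\ref{sing}, and it suffices to show that $D_yR_{p+1}\subset SF$.

Fix distinct $\alpha,\beta\in\mathcal A$ and put $A=\alpha^e$, $Y=\beta^e$, so that $R=k[Y,A]$. For $0\le m\le p+1$,
\[
\nu_\alpha(Y^mA^{p+1-m})=A^{p+1-m}\sum_{a\in\F_p}(Y+aA)^m .
\]
For $m=p$ the summand is $Y^p+aA^p$, and for $m=p+1$ it is $(Y^p+aA^p)(Y+aA)$. So in every case it is a polynomial in $a$ of degree at most $p-1$ with leading coefficient $A^m$, and the sum is $0$ or $-A^m$. Hence $\omega_\alpha R_{p+1}\subset\nu_\alpha R_{p+1}\subset kA^{p+1}$. Now $A^{p+1}/\alpha$ is divisible by $A^p\in F$, so \eqref{dunkl} gives $D_yR_{p+1}\subset SF$.

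For the second claim, the $G$-map $f\mapsto df$ on $S_p$ has kernel $kx_1^p+kx_2^p$. Since $x_1\partial_1f+x_2\partial_2f=0$, its image lies in
\[
S_{p-2}\cdot(x_2\,dx_1-x_1\,dx_2)\cong S_{p-2}\otimes{\det}^{-1}\cong V_{p-2,0}.
\]
Both the image and this space have dimension $p-1$.
\end{proof}

\begin{prop}\label{p2}
We have $L(V_{p-2,1})\cong I^{p-2}/J$, with character $\chi_{S/I}(z)P_{p-2,1}(z^e)$.
\end{prop}

\begin{proof}
Let $N=I^{p-2}/J$, regraded to start in degree $0$. By \eqref{layers},
\[
\chi_N(z)=\chi_{S/I}(z)\bigl([R_{p-2}]+[R_{p-1}]z^e+[R_p/F]z^{2e}\bigr).
\]
The three $G$-modules in brackets are $V_{p-2,1}$, $V_{p-1,0}$ and $V_{p-2,0}$, so this is the stated character. In particular $N$ vanishes in degrees at least $4e-1$.

Suppose $\sigma$ is an obstruction of degree $n$ in $N$. Then $\dim\sigma<p$ by Lemma~\ref{link}, and $n\in\{e,2e\}$ by \eqref{room}. Note that, in the grading of $S$, the ideal $J$ vanishes below degree $ep$ and equals $F$ in degree $ep$.

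\emph{Case $n=e$.} Here $\sigma$ is a singular submodule of $S_{e(p-1)}$. By Lemma~\ref{sing} it lies in $R_{p-1}$, which is simple of dimension $p$. This is impossible.

It follows that $L(V_{p-2,1})_{2e-1}=N_{2e-1}\neq0$ for every $c$ satisfying \eqref{gen}. By twisting, $L(V_{p-2,j})_{2e-1}\ne0$ for all $j$.

\emph{Case $n=2e$.} If $\dim\sigma=p-1$, the preceding paragraph and \eqref{reach} give $N_{4e-1}\ne0$, which is false. Also, $-1\in G$ acts on $S_{ep}$ by $-1$ and on $V_{i,j}$ by $(-1)^i$, so $\dim\sigma$ is even. Hence $\dim\sigma\le p-3$. The preimage of $\sigma$ in $S_{ep}$ is singular and has dimension $\dim\sigma+2<p$. By Lemma~\ref{sing} it lies in $R_p$. So $\sigma\subset R_p/F$, which is simple of dimension $p-1$. This is again impossible.
\end{proof}

\section{The Steinberg lowest weight}\label{st}

Let $\tau=V_{p-1,0}$ and $M=M(\tau)$. The derivation $\xi=x_1^p\partial_1+x_2^p\partial_2$ sends each linear form with coefficients in $\F_p$ to its $p$th power, so it commutes with $G$. Define operators on $M$ by
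\[
B=t\,\xi\otimes1-\sum_{\alpha\in\mathcal A}\alpha^{p-1}\otimes\omega_\alpha,\qquad
\Phi=B^e,\qquad
Q=\prod_{\alpha\in\mathcal A}\alpha^{e(p-1)} .
\]
They commute with $G$, and have degrees $p-1$, $e(p-1)$ and $e(p^2-1)$. Since $\sum_ix_i^p(y_i,\alpha)=\alpha^p$, formula \eqref{dunkl} gives a companion to the Euler identity:
\begin{equation}\label{euler2}
x_1^pD_1+x_2^pD_2=B+\sum_{\alpha\in\mathcal A}\alpha^{p-1}\omega_\alpha .
\end{equation}

\begin{lemma}\label{endo}
The operators $Q$ and $\Phi$ are $H$-endomorphisms of $M$, and $\Phi$ is injective on $M/QM$.
\end{lemma}

\begin{proof}
The polynomial $Q$ is $G$-invariant and $t\partial_yQ=0$, so $Q$ commutes with every $D_y$.

We have $[B,x_i]=tx_i^p$ and $[B,x_i^p]=0$. Hence $[\Phi,x_i]=et\,x_i^pB^{e-1}=0$, because $et=0$ in $k$. So $\Phi$ commutes with $S$, with $G$ and with $B$. Its degree is a multiple of $e$, so it also commutes with the operator that multiplies $M_n$ by $tn$. Thus $\Phi$ commutes with the right sides of \eqref{euler} and \eqref{euler2}. Writing $C_i=[\Phi,D_i]$, we obtain
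\[
x_1C_1+x_2C_2=0,\qquad x_1^pC_1+x_2^pC_2=0 .
\]
Therefore $(x_1x_2^p-x_1^px_2)C_i=0$. As $M$ is free over $S$, we get $C_1=C_2=0$.

Next, $B$ preserves $x_2M$. For $\alpha\ne x_2$ we have $\alpha\equiv x_1\pmod{x_2}$, and $\sum_{\alpha\neq x_2}\omega_\alpha$ acts on $\tau$ as $\kappa_0-\omega_{x_2}$. So on $M/x_2M=k[x_1]\otimes\tau$,
\[
B(x_1^n\otimes v)=x_1^{n+p-1}\otimes(tn-\kappa_0+\omega_{x_2})v .
\]
Here $tn-\kappa_0\ne0$ by \eqref{gen}, and $\omega_{x_2}$ is nilpotent. So $B$, and hence $\Phi$, is injective on $M/x_2M$. By $G$-equivariance, $\Phi$ is injective on $M/\alpha M$ for every $\alpha\in\mathcal A$.

The factorization of $Q$ into linear forms filters $M/QM$ with quotients $fM/f\alpha M\cong M/\alpha M$. Since $\Phi$ is $S$-linear, it respects this filtration and these isomorphisms. It is therefore injective on $M/QM$.
\end{proof}

\begin{prop}\label{p3}
We have $L(V_{p-1,0})\cong M/(QM+\Phi M)$, with character $\chi_{S/I}(z)P_{p-1,0}(z^e)$.
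\end{prop}

\begin{proof}
Let $N=M/(QM+\Phi M)$. By Lemma~\ref{endo},
\begin{equation}\label{chiN}
\chi_N(z)=[\tau]\,\chi_S(z)\,(1-z^{e(p-1)})(1-z^{e(p^2-1)}).
\end{equation}
This is the stated character, because \eqref{layers} gives $\chi_S(z)=\chi_{S/I}(z)\chi_S(z^e)$.

The Hilbert series of $N$ is a polynomial, so $N$ lies in $\mathcal O$. By Lemma~\ref{link}, each composition factor of $N$ is $L(\tau)$ shifted by a nonnegative multiple of $e$. Hence
\begin{equation}\label{div}
\chi_N(z)=f(z^e)\,\chi_{L(\tau)}(z)
\end{equation}
for an integer polynomial $f$ with $f(0)=1$, and $\chi_{L(\tau)}$ is a polynomial. It remains to show that $f$ has no complex root.

Suppose $f(w)=0$. Taking dimensions in \eqref{chiN} and \eqref{div} gives $(1-w^{p-1})(1-w^{p^2-1})=0$, so $w^{p^2-1}=1$. As $e$ is prime to $p^2-1$, we can write $w=\zeta^e$ with $\zeta^{p^2-1}=1$.

Fix an isomorphism of $\F_{p^2}^\times\subset k^\times$ with the group of complex $(p^2-1)$th roots of unity. Multiplication by $a\in\F_{p^2}^\times$ on $\F_{p^2}\cong\F_p^2$ has eigenvalues $a$ and $a^p$. So some $g\in G$, of order dividing $p^2-1$, has eigenvalues on $\h$ corresponding to $\zeta$ and $\zeta^p$. The Brauer character at $g$, which sums the corresponding complex eigenvalues, is a ring homomorphism $K_0(G)\to\C$ \cite[\S18.1]{Se}.

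Put $\eta=\zeta^{p-1}$, so that $\eta^{p+1}=1$. The Brauer character sends \eqref{chiN} to
\[
(\eta+\eta^2+\dots+\eta^p)\cdot
\frac{(1-z^{e(p-1)})(1-z^{e(p^2-1)})}{(1-\zeta^{-1}z)(1-\zeta^{-p}z)} .
\]
If $\eta=1$, the first factor is $p$, and the numerator and denominator both have a double zero at $z=\zeta$. If $\eta\ne1$, the first factor is $-1$, and both have a simple zero there, since $\eta^e\neq1$. In either case the expression is nonzero at $z=\zeta$. This contradicts \eqref{div}, because $f(\zeta^e)=0$. Hence $f=1$ and $N=L(\tau)$.
\end{proof}

Propositions~\ref{p1}, \ref{p2} and \ref{p3}, together with twisting, prove the Theorem. \qed

\section{Two remarks on the original paper}\label{rem}

These remarks are not used above. They refer to the arXiv text of \cite{BC2}, with $t=1$.

\subsection*{The factor $\chi_{S/I}$}
The reduced character is defined in \cite{BC2} using $\chi_{S/I}$, as here. That factor is then expanded, in Theorem 4.1 there, as $\chi_S(z)(1-z^p)^2$. The Koszul complex gives the correct expansion
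\[
\chi_{S/I}(z)=\chi_S(z)\bigl(1-[\h^*]z^p+[{\det}^{-1}]z^{2p}\bigr).
\]
The two agree on dimensions. The printed one cannot hold in $K_0(G)$, since its Brauer character at $-1$ is $(1-z^p)^2/(1+z)^2$, which is not a polynomial.

\subsection*{The Steinberg singular vectors}
The first lemma of \cite[\S7.2]{BC2} asserts that substituting $x_i\mapsto x_i^p$ in the singular vectors of degree $p-1$ for $t=0$ gives singular vectors $v'_0,\dots,v'_{p-1}$ for $t=1$. This fails when $\kappa_0\ne0$. Identify $\tau=V_{p-1,0}$ with $S_{p-1}$ by $y_1\mapsto x_2$, $y_2\mapsto -x_1$. Then $v'_{p-1}-v'_0$ becomes
\[
m=x_1^{p(p-1)}\otimes x_1^{p-1}-x_2^{p(p-1)}\otimes x_2^{p-1}\in R\otimes\tau .
\]
By \eqref{dunkl}, $D_1m=\sum_{\alpha\ne x_2}r_\alpha/\alpha$, where $r_\alpha=(\omega_\alpha-1\otimes\omega_\alpha)m\in R\otimes\tau$. The $p$ forms $\alpha^{p-1}$ with $\alpha\ne x_2$ are a basis of $S_{p-1}$, by Vandermonde. So the fractions $1/\alpha=\alpha^{p-1}/\alpha^p$ are linearly independent over $R$, and $D_1m=0$ would force all these $r_\alpha$ to vanish.

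Take $\alpha=x_1+x_2$. A transvection $u\in G_\alpha$ sends $x_1$ to $-x_2$, so $m\in(1-u)M$ and $\omega_\alpha m=0$. Then \eqref{omst} gives
\[
r_\alpha=\kappa_0\bigl(x_1^{p(p-1)}-x_2^{p(p-1)}\bigr)\otimes\alpha^{p-1}\ne0 .
\]
So $m$ is not singular. By Lemma~\ref{endo} and Proposition~\ref{p3}, the correct generators in this degree are the vectors $B^p(1\otimes v)$ for $v\in\tau$, and the character formula is unaffected.

\end{document}
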